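\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]

\newcommand{\finishproof}{\hfill $\Box$ \vspace{3mm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\LL}{L^2_c}
\newcommand{\LLb}{L^2_\bullet}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{A short construction of normalized differentials\\ on curves of infinite genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Kappeler, Lohrmann, and Topalov on normalized
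differentials on Zakharov-Shabat spectral curves. All the differentials, together with uniform
estimates of their zeros, are obtained from the inverse of a single matrix.
\end{abstract}

\section{Introduction}\label{sec:introduction}
Let $\LL=L^2(\R/\Z,\C)^2$. For $\varphi=(\varphi_1,\varphi_2)\in\LL$, let $\De(\la,\varphi)$ be the
discriminant, i.e., the trace of the monodromy matrix, of the Zakharov-Shabat operator
\[
L(\varphi)=i\begin{pmatrix}1&0\\0&-1\end{pmatrix}\partial_x+
\begin{pmatrix}0&\varphi_1\\ \varphi_2&0\end{pmatrix}.
\]
Its spectral curve is
\[
\CC_\varphi=\{(\la,w)\in\C^2\,|\,w^2=\De(\la,\varphi)^2-4\}.
\]
The zeros of $\De^2-4$ are the periodic eigenvalues of $L(\varphi)$ on $[0,2]$, counted with algebraic
multiplicity. They come in pairs $\la_k^\pm$, $k\in\Z$, and we write
\[
\tau_k=(\la_k^-+\la_k^+)/2,\qquad\ga_k=\la_k^+-\la_k^-.
\]
Let $\LLb$ be the set of potentials for which no multiplicity exceeds two. One calls $\varphi$ a
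{\em finite gap} potential if all but finitely many of the eigenvalues are multiple. For $\varphi$ near a
point of $\LLb$, the $m$-th pair is surrounded by a fixed contour, which lifts to a cycle $A_m$ on
$\CC_\varphi$ (see Section \ref{sec:ZS}). Put $\pi_0=1$ and $\pi_k=k\pi$ for $k\ne0$. Infinite products
are understood as limits of the products over $|k|\le K$.

Our purpose is to give a simple proof of the following result of Kappeler, Lohrmann, and Topalov
\cite[Theorem 1.1]{KLT}.

\begin{Th}\hspace{-2mm}{\bf .}\label{Th:main}
Every finite gap potential $\varphi_*\in\LLb$ has an open neighborhood $\W\subseteq\LL$ for which there
are analytic functions $\zeta_n:\C\times\W\to\C$, $n\in\Z$, an integer $N\ge1$, and a constant $C$ with
the following properties for all $\varphi\in\W$ and $n\in\Z$.
\begin{itemize}
\item[$(i)$] For every $m\in\Z$,
\[
\frac1{2\pi}\oint_{A_m}\frac{\zeta_n(\la,\varphi)}{\sqrt{\De(\la,\varphi)^2-4}}\,d\la=\delta_{mn}.
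\]
\item[$(ii)$] The zeros of $\zeta_n(\cdot,\varphi)$ can be listed as $(\si_k^n)_{k\ne n}$ so that
\[
\zeta_n(\la,\varphi)=-\frac2{\pi_n}\prod_{k\ne n}\frac{\si_k^n-\la}{\pi_k},\qquad
\sum_{k\ne n}|\si_k^n-k\pi|^2\le C.
\]
\item[$(iii)$] For $k\ne n$ one has $|\si_k^n-\tau_k|\le C|\ga_k|^2$ if $|k|>N$, and
$|\si_k^n|\le(N+\frac14)\pi$ if $|k|\le N$.
\item[$(iv)$] If $k\ne n$ and $\ga_k=0$, then $\zeta_n(\tau_k,\varphi)=0$.
\end{itemize}
\end{Th}

Section \ref{sec:ZS} fixes the spectral notation. In Section \ref{sec:set-up} we write down a sequence of
explicit differentials and estimate the matrix $T(\varphi)$ of their $A$-periods. This matrix does not
depend on $n$. At $\varphi_*$ it is block triangular, and in Section \ref{sec:finite_gaps} we check that it
is invertible on $l^1$. The columns of $T(\varphi)^{-1}$ then give all the $\zeta_n$ on one neighborhood of
$\varphi_*$. In Section \ref{sec:uniformity} a commutator identity shows that $T^{-1}$ decays off the
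diagonal as $T$ does, and Rouch\'e's theorem turns this decay into the assertions on the zeros.
Appendix A, which is not needed for Theorem \ref{Th:main}, removes the finite gap hypothesis.

Besides elementary complex and functional analysis, we use the standard spectral facts in
Proposition \ref{Prop:spectrum} and the classical fact that a holomorphic differential on a compact
Riemann surface is determined by its $a$-periods.

\vspace{0.2cm}

\noindent\textit{Related results:} The proof in \cite{KLT} develops the method of \cite{KP,GKP}. For each
$n$, the distant zeros of $\zeta_n$ are unknowns of a nonlinear system. This system is solved at $\varphi_*$
with differentials of the third kind, and near $\varphi_*$ by the implicit function theorem. The $n$-th
period is computed using the density of finite gap potentials, and uniformity in $n$ comes from a study of
the linearized systems as $|n|\to\infty$. None of these steps is needed below. The zeros also serve as
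unknowns in \cite{Kl,KW,Ch}.

The closest earlier work is that of Kappeler and Topalov \cite{KT}. They treat every $\varphi_*\in\LLb$
and also sharpen the bound in $(iii)$ by an $l^2$ factor, a refinement we do not pursue. The idea of making
a linear ansatz and locating the zeros afterwards is theirs. They solve a linear system depending on $n$,
by means of a vanishing theorem for differentials that need not be square integrable, and uniformity in $n$
takes a separate analysis. What we add is the use of one operator for all $n$, and the observation that the
information on the zeros is contained in the off-diagonal decay of its inverse. Traizet \cite{Tr} views the
period map as an isomorphism of Banach spaces, and obtains decay from weights, for a different class of
surfaces, made of spheres joined by small necks. Proving decay of an inverse by commuting with a weight is
a standard device, cf.\ \cite{CT,Ja}.

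\section{Zakharov-Shabat operator}\label{sec:ZS}
\noindent\textit{Periodic spectrum:} The following facts can be found in \cite[Section 3]{GKP}.

\begin{Prop}\hspace{-2mm}{\bf .}\label{Prop:spectrum}
The discriminant is analytic on $\C\times\LL$. For each $\varphi_*\in\LL$ there are a neighborhood $\W$ and
an integer $N_0\ge1$ such that, for $\varphi\in\W$, the zeros of $\De^2-4$ can be listed as $\la_k^\pm$,
$k\in\Z$, with
\[
|\la_k^\pm|<(N_0+\tfrac14)\pi\quad(|k|\le N_0),\qquad|\la_k^\pm-k\pi|<\tfrac\pi4\quad(|k|>N_0).
\]
The sums $\sum_k|\la_k^\pm-k\pi|^2$ are bounded on $\W$, and
\[
\De(\la,\varphi)^2-4=-4\prod_{k\in\Z}\frac{(\la-\la_k^-)(\la-\la_k^+)}{\pi_k^2}.
\]
\end{Prop}
Recall also that a product $\prod_k(x_k-\la)/\pi_k$ converges boundedly and uniformly when $\la$ is bounded
and $(x_k-k\pi)_k$ is bounded in $l^2$, and that its zeros are exactly the $x_k$. To see this, combine the
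factors with indices $\pm k$ and apply the Cauchy-Schwarz inequality.

\vspace{0.2cm}

\noindent\textit{Cycles:} We use the cycles of \cite{KLT}. Let $\varphi_*\in\LLb$, and pair its eigenvalues
so that each double one forms a pair. Take disjoint closed Jordan domains $D_k$, with smooth
counterclockwise boundaries $\Ga_k$, such that the $k$-th pair lies in the interior of $D_k$. Here
$D_k=\{|\la-k\pi|\le\pi/4\}$ for $|k|>N_0$, and $D_k\subseteq\{|\la|\le(N_0+\frac14)\pi\}$ otherwise. If $\W$
is small, then for each $\varphi\in\W$ there are exactly two eigenvalues $\la_k^\pm(\varphi)$ inside $\Ga_k$.
Join them by an arc $G_k$ inside $\Ga_k$, which is a point if $\ga_k=0$. Let $w_k$ be the holomorphic
function on $\C\setminus G_k$ with
\[
w_k^2=(\la-\tau_k)^2-\ga_k^2/4,\qquad w_k\sim-\la\quad(\la\to\infty).
\]
For bounded $\la$ and large $|k|$ one has $w_k=(\tau_k-\la)(1+O(k^{-2}))$. Hence the canonical root
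\[
\sqrt[c]{\De^2-4}=2i\prod_{k\in\Z}\frac{w_k}{\pi_k}
\]
is holomorphic off the arcs. The cycle $A_m$ is the lift of $\Ga_m$ given by this root.

\vspace{0.2cm}

\noindent\textit{Analyticity:} The sums
$(\la_k^-)^j+(\la_k^+)^j=\frac1{2\pi i}\oint_{\Ga_k}\la^j\,d\log(\De^2-4)$ are analytic on $\W$, and
therefore so are $\tau_k$ and $\ga_k^2$. Thus the $w_k$ and the canonical root are continuous on each
$\Ga_m\times\W$ and analytic in $\varphi$.

We use the usual criterion that a bounded map from $\W$ to $l^1$, $l^2$, or ${\mathcal L}(l^1)$ is analytic if
its entries are. (Finite linear combinations of entries form a norming set of functionals, so Cauchy's
estimates hold in norm.) In particular, $(\tau_k-k\pi)_k\in l^2$ and $(\ga_k^2)_k\in l^1$ depend continuously
on $\varphi$. After enlarging $N_0$ and shrinking $\W$, we may therefore assume that on $\W$
\begin{equation}\label{e:small}
|\tau_k-k\pi|\le\pi/8,\qquad|\ga_k|\le\pi/8\qquad(|k|>N_0),
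\end{equation}
and that $|\De^2-4|$ is bounded away from zero on $\Ga_m\times\W$ for $|m|\le N_0$. If $\varphi_*$ is a finite
gap potential, we take $N_0$ so large that, in addition, $\ga_k(\varphi_*)=0$ for $|k|>N_0$.

From now on $N_0$ is fixed. The letter $C$ and the symbol $O$ refer to constants that are independent of
$\varphi\in\W$ and of all indices. They remain valid when $\W$ is shrunk. We write $\br k=1+|k|$, and
$\|\cdot\|$ for the norms of $l^1=l^1(\Z,\C)$ and ${\mathcal L}(l^1)$.

\section{Analytic set-up}\label{sec:set-up}
\noindent\textit{Ansatz:} Define nodes $p_k$ and weights $\ep_k$ by
\[
p_k=k\pi,\quad\ep_k=1\quad(|k|\le N_0),\qquad\quad p_k=\tau_k,\quad\ep_k=|\ga_k|^2\quad(|k|>N_0).
\]
The map $\ep=(\ep_k)_k:\W\to l^1$ is bounded and continuous. For $c\in l^1$ set
\[
S(\la)=\prod_{k\in\Z}\frac{p_k-\la}{\pi_k},\qquad f_c(\la)=\sum_{k\in\Z}\frac{c_k}{\la-p_k}.
\]
The functions $S/(\la-p_k)$ are analytic on $\C\times\W$, and they are $O(1/\br k)$ for bounded $\la$.
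Hence $Sf_c$ is analytic in $(\la,\varphi,c)\in\C\times\W\times l^1$. We look for $\zeta_n$ in the form $2Sf_c$.
With
\[
h=\frac{2iS}{\sqrt[c]{\De^2-4}}=\prod_{k\in\Z}h_k,\qquad h_k=\frac{p_k-\la}{w_k},
\]
the periods are
\begin{equation}\label{e:periods}
\frac1{2\pi}\oint_{A_m}\frac{2Sf_c}{\sqrt{\De^2-4}}\,d\la=\frac1{2\pi i}\oint_{\Ga_m}hf_c\,d\la=(Tc)_m,
\end{equation}
where $T=T(\varphi)$ is the matrix with entries
\[
T_{mk}=\frac1{2\pi i}\oint_{\Ga_m}\frac{h(\la)}{\la-p_k}\,d\la .
\]
The last integrand is holomorphic off the arcs $G_j$, and $T_{mk}$ is analytic on $\W$.

\vspace{0.2cm}

\noindent\textit{Estimates:} Let $\Omega=\{\la\,|\,|\la-k\pi|\ge\pi/4\text{ for all }k\in\Z\}$. This set contains
the contours $\Ga_k$, $|k|>N_0$, and the circles $\Lambda_K=\{|\la|=(K+\frac12)\pi\}$, $K\ge N_0$. By
\eqref{e:small}, $|\la-p_k|\ge\frac12|\la-k\pi|$ on $\Omega$. For any $a\in l^1$, dominated convergence gives
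\begin{equation}\label{e:decay}
\sum_{k\in\Z}\frac{|a_k|}{|\la-k\pi|}\to0\qquad\text{as }\la\to\infty\text{ in }\Omega.
\end{equation}

\begin{Lemma}\hspace{-2mm}{\bf .}\label{Lem:T}
One has $T_{mk}=d_m\delta_{mk}+E_{mk}$, where
\begin{equation}\label{e:T}
C^{-1}\le|d_m|\le C,\qquad|E_{mk}|\le\frac{C\ep_m}{\br{m-k}}.
\end{equation}
The map $T:\W\to{\mathcal L}(l^1)$ is analytic. Moreover, $h\to1$ as $\la\to\infty$ in $\Omega$, and
\begin{equation}\label{e:sum}
\sum_m(Tc)_m=\sum_kc_k\qquad(c\in l^1).
\end{equation}
\end{Lemma}
{\em Proof.} Suppose that $|\la|\ge(N_0+\frac12)\pi$ and $|\la-k\pi|\ge\pi/4$. According as $|k|>N_0$ or
$|k|\le N_0$, the factor $h_k$ equals
\[
\Big(1-\frac{\ga_k^2}{4(\la-\tau_k)^2}\Big)^{-1/2}\quad\text{or}\quad
\Big(1-\frac{k\pi}\la\Big)\Big(1-\frac{\la_k^-}\la\Big)^{-1/2}\Big(1-\frac{\la_k^+}\la\Big)^{-1/2},
\]
with principal branches. The moduli of the fractions are bounded by a constant less than $1$, so
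\begin{equation}\label{e:h_k}
h_k(\la)=\exp O\big(\ep_k/|\la-k\pi|\big).
\end{equation}

Let $|m|>N_0$. By \eqref{e:h_k}, the product $H_m=\prod_{k\ne m}h_k$ is holomorphic on $D_m$ and satisfies
$C^{-1}\le|H_m|\le C$ there. On $\Ga_m$ we have $h=H_m+O(\ep_m)$ and $|\la-p_k|\ge\br{m-k}/C$. Cauchy's
formula now yields \eqref{e:T} with $d_m=H_m(p_m)$. For $|m|\le N_0$, the bound on $S/(\la-p_k)$ gives
$T_{mk}=O(1/\br k)$, which implies \eqref{e:T} with $d_m=1$.

It follows that $\|T\|=\sup_k\sum_m|T_{mk}|$ is bounded on $\W$, so $T$ is analytic. Finally, \eqref{e:h_k}
and \eqref{e:decay} show that $h\to1$ in $\Omega$. Therefore
\[
\sum_{|m|\le K}T_{mk}=\frac1{2\pi i}\oint_{\Lambda_K}\frac{h(\la)}{\la-p_k}\,d\la\to1\qquad(K\to\infty).
\]
Thus each column of $T$ sums to $1$, which gives \eqref{e:sum}.
\finishproof

\section{Finite gap potentials}\label{sec:finite_gaps}
The finite gap hypothesis enters only through the next statement.

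\begin{Prop}\hspace{-2mm}{\bf .}\label{Prop:invertible}
If $\varphi_*\in\LLb$ is a finite gap potential, then $T(\varphi_*)$ is invertible on $l^1$.
\end{Prop}
{\em Proof.} At $\varphi_*$ we have $\ep_m=0$ and $h_m=1$ for $|m|>N_0$. By \eqref{e:T}, $(Tc)_m=d_mc_m$ for
these $m$. So $T$ is block triangular, and it suffices to prove that the finite block
$(T_{mk})_{|m|,|k|\le N_0}$ is injective.

Let $c$ be in its kernel, extended by zero. Then $Tc=0$, and \eqref{e:sum} gives $\sum_kc_k=0$. Hence
\[
hf_c=\frac{P}{\prod_{|k|\le N_0}w_k}
\]
for a polynomial $P$ of degree at most $2N_0-1$. Let $J=\{k\,|\,\ga_k\ne0\}$. If $|k|\le N_0$ and $k\notin J$,
then $w_k=\tau_k-\la$, and $(Tc)_k=0$ forces $P(\tau_k)=0$ by the residue theorem. Cancelling these factors,
we obtain
\[
hf_c\,d\la=\frac{Q\,d\la}{\prod_{k\in J}w_k},\qquad\deg Q\le|J|-2.
\]
If $|J|\le1$, this means that $Q=0$. Otherwise the right side is a holomorphic differential on the compact
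Riemann surface of $y^2=\prod_{k\in J}(\la-\la_k^-)(\la-\la_k^+)$, which has genus $|J|-1$. The lifts of all
but one of the $\Ga_k$, $k\in J$, are the $a$-cycles of a canonical homology basis. By Riemann's bilinear
relations, a holomorphic differential with vanishing $a$-periods is zero \cite[Section III.3]{FK}.
Thus $f_c=0$ in either case, and so $c=0$.
\finishproof

\section{Uniformity}\label{sec:uniformity}
By Lemma \ref{Lem:T}, Proposition \ref{Prop:invertible}, and the Neumann series, we can shrink $\W$ so that
$T^{-1}:\W\to{\mathcal L}(l^1)$ exists and is bounded and analytic. With $e_n$ the $n$-th unit vector, define
\[
c^n=T^{-1}e_n,\qquad\zeta_n=2Sf_{c^n}.
\]

\begin{Lemma}\hspace{-2mm}{\bf .}\label{Lem:inverse}
For $\varphi\in\W$ and $m\ne n$ one has $|c^n_m|\le C\ep_m/\br{m-n}$.
\end{Lemma}
{\em Proof.} For $t\ge1$, let $R$ be the operator of multiplication by the bounded sequence
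$\rho_k=\min(\br{k-n},t)$. As $|\rho_k-\rho_m|\le|k-m|$, the entries $E_{mk}(\rho_k-\rho_m)$ of $TR-RT$ are
$O(\ep_m)$. Hence $\|TR-RT\|\le C$, independently of $n$ and $t$. Since $RTc^n=Re_n=e_n$,
\[
Rc^n=T^{-1}\big(e_n+(TR-RT)c^n\big),
\]
and so $\|Rc^n\|\le C$. Letting $t\to\infty$, we get $\sum_k\br{k-n}|c^n_k|\le C$.

For $m\ne n$, the equation $(Tc^n)_m=0$ reads $d_mc_m^n=-\sum_kE_{mk}c^n_k$. Using \eqref{e:T} and
$\br{m-n}\le\br{m-k}\br{k-n}$, we conclude that
\[
\br{m-n}|c^n_m|\le C\ep_m\sum_k\br{k-n}|c^n_k|\le C\ep_m .
\]
\finishproof

\noindent{\em Proof of Theorem \ref{Th:main}.}
The functions $\zeta_n$ are analytic on $\C\times\W$, and $(i)$ holds by \eqref{e:periods}. If $\ga_k=0$, the
canonical root is holomorphic on $D_k$, and its only zero there is a simple one at $\tau_k$. So $(iv)$
follows from $(i)$ and the residue theorem.

We turn to $(iii)$. By \eqref{e:sum}, $\sum_kc^n_k=1$. Hence $\zeta_n=Z_n\Phi_n$, where
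\begin{align*}
Z_n&=\frac{2S}{\la-p_n}=-\frac2{\pi_n}\prod_{k\ne n}\frac{p_k-\la}{\pi_k},\\
\Phi_n&=(\la-p_n)f_{c^n}=1+\sum_{k\ne n}\frac{b_k^n}{\la-p_k},\qquad b^n_k=(p_k-p_n)c^n_k.
\end{align*}
Lemma \ref{Lem:inverse} gives $|b^n_k|\le C\ep_k$. Consequently, for $\la\in\Omega$,
\[
|\Phi_n(\la)-1|\le C\sum_k\frac{\ep_k(\varphi)}{|\la-k\pi|}
\le C\sum_k\frac{\ep_k(\varphi_*)}{|\la-k\pi|}+C\|\ep(\varphi)-\ep(\varphi_*)\|.
\]
The right side does not involve $n$. By \eqref{e:decay} and the continuity of $\ep$, we can choose $N\ge N_0$
and shrink $\W$ so that
\[
|\Phi_n(\la)-1|\le1/2\qquad(\la\in\Omega,\ |\la|\ge N\pi,\ \varphi\in\W,\ n\in\Z).
\]
By Rouch\'e's theorem, $\zeta_n$ and $Z_n$ have equally many zeros inside each $\Ga_k$ with $|k|>N$, and inside
each circle $|\la|=(K+\frac14)\pi$ with $K\ge N$. So all the zeros of $\zeta_n$ can be listed, with
multiplicity, as $(\si^n_k)_{k\ne n}$, where $|\si_k^n|<(N+\frac14)\pi$ for $|k|\le N$, and $\si^n_k$ is the only
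zero in $D_k$ for $|k|>N$.

Let $|k|>N$ and $k\ne n$. The function $g=(\la-p_k)\Phi_n$ is holomorphic on $D_k$, and its only zero there is
a simple one at $\si^n_k$. On $\Ga_k$ we have $|g|\ge\pi/16$ and $|\la-\si^n_k|\le\pi/2$. The maximum principle,
applied to $(\la-\si_k^n)/g$, gives $|\la-\si^n_k|\le8|g(\la)|$ on $D_k$. At $\la=p_k=\tau_k$ this becomes
\[
|\tau_k-\si^n_k|\le8|b^n_k|\le C|\ga_k|^2,
\]
which proves $(iii)$.

By $(iii)$, $\sum_{k\ne n}|\si^n_k-p_k|\le C$. As $(p_k-k\pi)_k$ is bounded in $l^2$, the inequality in $(ii)$
follows. The product in $(ii)$, with its prefactor, is thus an entire function $\tilde\zeta_n$ with the same
zeros as $\zeta_n$. On $\Omega$, the entire function $\zeta_n/\tilde\zeta_n$ equals
\[
\Phi_n(\la)\prod_{k\ne n}\Big(1+\frac{p_k-\si^n_k}{\la-p_k}\Big)^{-1}.
\]
By \eqref{e:decay} this tends to $1$ uniformly on $\Lambda_K$ as $K\to\infty$. The maximum principle gives
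$\zeta_n=\tilde\zeta_n$, and $(ii)$ is proved.
\finishproof

\section{Appendix A: Arbitrary potentials}
The next proposition can replace Proposition \ref{Prop:invertible} in Section \ref{sec:uniformity}. Hence
Theorem \ref{Th:main} holds for every $\varphi_*\in\LLb$, as was first shown in \cite{KT}. Like the vanishing
theorem of \cite{KT}, it rests on Riemann's area argument. In our situation the boundary term at infinity
tends to zero, so no growth estimate is required.

\begin{Prop}\hspace{-2mm}{\bf .}
For every $\varphi_*\in\LLb$, the operator $T(\varphi_*)$ is invertible on $l^1$.
\end{Prop}
{\em Proof.} By \eqref{e:T}, $E$ is a norm limit of matrices with finitely many nonzero rows, and so it is
compact. By the Fredholm alternative, it suffices to show that $Tc=0$ implies $c=0$.

Let $Tc=0$ and $\rho_k=\min(\br k,t)$, $t\ge1$. Since $\rho_m\le\br{m-k}\rho_k$, \eqref{e:T} gives
$\rho_m|c_m|\le C\ep_m\sum_k\rho_k|c_k|$. Choose $M$ with $C\sum_{|m|>M}\ep_m\le1/2$ and sum over $|m|>M$. We
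obtain $\sum_k\rho_k|c_k|\le2\sum_{|k|\le M}\br k|c_k|$ for all $t$, so $(p_kc_k)_k\in l^1$. By \eqref{e:sum},
$\sum_kc_k=0$, whence $\la f_c=\sum_kp_kc_k/(\la-p_k)$. In view of \eqref{e:decay} and $h\to1$, the form
$\omega=hf_c\,d\la$ satisfies
\begin{equation}\label{e:length}
\oint_{\Lambda_K}|\omega|\to0\qquad(K\to\infty).
\end{equation}

All the integrals $\oint_{\Ga_m}\omega$ vanish, so $\omega=du$ with $u$ holomorphic off the arcs $G_m$. For a
closed curve $\Ga$ put $I(\Ga)=\frac1{2i}\oint_\Ga\bar u\,du$. This real number does not change if $u$ is replaced
by $\text{const}\pm u$. We claim that $I(\Ga_m)\ge0$. If $\ga_m=0$, then $\omega$ has at most a simple pole in
$D_m$, with residue zero. So $u$ is holomorphic on $D_m$, and $I(\Ga_m)=\iint_{D_m}|u'|^2$. If $\ga_m\ne0$, the
part of $\CC_{\varphi_*}$ over $D_m$ is an annulus. On it, $\omega=2iSf_c\,d\la/w$ is holomorphic with zero period,
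hence exact. Since $\omega$ is odd in $w$, its primitive has the form $\text{const}\pm u$ on the two boundary
curves. Stokes' theorem on the annulus gives $2I(\Ga_m)=\frac1{2i}\iint\bar\omega\wedge\omega\ge0$, as claimed.

Let $X_K$ be the region inside $\Lambda_K$ and outside all the $D_m$. Stokes' theorem and the claim yield
\[
\iint_{X_K}|u'|^2=I(\Lambda_K)-\sum_{|m|\le K}I(\Ga_m)\le I(\Lambda_K)\le\Big(\oint_{\Lambda_K}|\omega|\Big)^2.
\]
The regions $X_K$ increase with $K$, so \eqref{e:length} forces $u'=0$. Hence $f_c=0$ and $c=0$.
\finishproof

\end{document}
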